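# How strong a local oscillator turns photon counting into a quadrature measurement?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak-field homodyne detector approaches a quadrature measurement as its local oscillator grows. Here, we determine how many oscillator photons are needed for an arbitrary signal of mean photon number $N$ and counters of efficiency $\eta$. At fixed accuracy, a number of order $N^2/[1+(1-\eta)N]$ is necessary and sufficient. For fixed $\eta<1$ we find the exact large-$N$ error in the energy-constrained diamond distance. A small error $\epsilon$ costs $N/[\sqrt{2\pi e}\,(1-\eta)\epsilon]$ photons to leading order, and no number-conserving receiver with the same loss and a coherent oscillator improves this constant. For phase-insensitive signals, including heralded photon-number states, the requirement saturates: order $\epsilon^{-4}$ photons suffice however bright the signal is.

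*Introduction.* Photodetectors count quanta, so they can measure a field amplitude only with the help of a phase reference. In weak-field homodyne detection (WFHD), a signal meets a coherent local oscillator (LO) $|\alpha\rangle$ on a balanced beam splitter and both outputs are counted. Number-resolving detectors have a limited dynamic range, which makes it important to know how small $\alpha$ can be.

The finite-LO statistics have long been known [1,2]. For ideal counters, Tyc and Sanders obtained the condition $|\alpha|^2\gg N^2$ by estimating correction terms for coherent and number states [3]. A quadratic cost also follows from reference-frame arguments [4]. Thekkadath *et al.* measured the transition with heralded photon-number states and instead observed linear growth up to $N\approx10$ [5]. They suggested detector inefficiency as the cause, but gave no derivation.

Other work establishes weak convergence as $|\alpha|\to\infty$ [6] and evaluates the error numerically for coherent signals [7]. The closest general result is due to Knill *et al.* [8]. For a readout with added noise, they bound the infidelity between finite-LO and ideal measurements linearly in $N$ and in $|\alpha|^{-2}$. This gives a trace distance of order $\sqrt N/|\alpha|$, and the bound weakens as the added noise is removed. On the converse side, number conservation forbids an exact or uniformly accurate quadrature measurement [9,10]. Reference [10] lists optimal constants and bounds suited to energy-constrained inputs as open questions.

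In this paper, we prove matching upper and lower bounds. At fixed loss, the trace-distance error is of order $N/|\alpha|^2$, and we identify its exact limit. We locate the crossover between the linear and quadratic laws, and show that subtracting the two counts is asymptotically optimal at high accuracy. We also show that, for the class of signals used in Ref. [5], linear growth cannot continue indefinitely.

*Theory.* Take $\alpha>0$ and write
$$\mu=\alpha^2,\qquad \delta=1-\eta,\qquad V=\eta\delta\mu .$$
The signal quadratures are $X=a+a^\dagger$ and $P=-i(a-a^\dagger)$. Throughout, $Z$ denotes an independent standard normal variable. Both counters have efficiency $\eta$. Unequal counters can be balanced by randomly discarding counts from the better one.

We compare two measurements.

- $H$ is homodyne detection in the classical field approximation. Its outcome is $y=\eta\alpha X+\sqrt V Z$, which is $\sqrt{\eta\mu}$ times the quadrature of the attenuated signal.
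- $W$ is WFHD. Its outcome is $y=\Delta n+\tau$, where $\Delta n$ is the count difference and $\tau$ is a sum of four independent uniform variables on $[-\frac12,\frac12]$.

The variable $\tau$ only interpolates the integer histogram. If one instead compares the raw $\Delta n$ with the rounded outcome of $H$, the upper bounds of Theorems 1 and 4 increase by at most $1/V$ (Theory I).

Let $\rho$ be a joint state of the signal and any other system $R$. Let $W_\rho(y)$ and $H_\rho(y)$ be the unnormalized states of $R$ given the outcome $y$. We define
$$d(\rho)=\frac12\int\|W_\rho(y)-H_\rho(y)\|_1\,dy,\qquad \varepsilon=\sup_{\langle a^\dagger a\rangle\le N}d(\rho).\tag{1}$$
Without $R$, $d$ is the total variation distance between the outcome distributions. The worst case $\varepsilon$ is the energy-constrained diamond distance.

We also consider general *number-conserving receivers*. Such a receiver attenuates the signal and LO by $\eta$, and then applies any real-valued measurement that commutes with the total photon number. This includes every passive interferometer with vacuum ancillas, counters of efficiency $\eta$, feed-forward and classical processing. Let $\varepsilon^*\le\varepsilon$ be the infimum of the worst-case error over these receivers. For a tolerance $\epsilon$, let $\mu_{\min}$ and $\mu^*_{\min}$ be the infima of the $\mu$ for which $\varepsilon\le\epsilon$ and $\varepsilon^*\le\epsilon$, respectively.

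Two parameters control the answer:
$$r=\frac{N}{\delta\mu},\qquad z=\frac1{\eta\delta^2\mu}.\tag{2}$$
The first is the ratio of the signal shot noise $\eta N$ to the loss noise $V$. Let $T(r)$ be the total variation distance between centered Gaussians of variances $1$ and $1+r$:
$$T(r)=\Pr\big(w\le|Z|\le w\sqrt{1+r}\big),\qquad w=\sqrt{\ln(1+r)/r}.\tag{3}$$
It obeys $T(r)\le r/\sqrt{2\pi e}$, with equality to first order in $r$.

*Results.* All proofs are in the Supplemental Material. Our first bound holds at every LO strength.

**Theorem 1.** For $0<\eta<1$,
$$\varepsilon\le T(r)+2z+4\sqrt{rz}+8r\sqrt z .\tag{4}$$

For example, $\eta=1/2$, $N=10^4$ and $\mu=10^6$ give $\varepsilon<0.007$, although $\mu$ is a hundred times smaller than $N^2$. The leading term of Eq. (4) is exact.

**Theorem 2.** Fix $0<\eta<1$, and let $N,\mu\to\infty$ with $N/(\delta\mu)\to r\in(0,\infty)$. Then
$$\lim\varepsilon=T(r),\qquad \liminf\varepsilon^*\ge T_*(r):=\sqrt{\frac2{\pi e}}\left(1-\frac1{\sqrt{1+r}}\right).\tag{5}$$

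The next result is uniform in the efficiency and includes ideal counters.

**Theorem 3.** For each $0<\epsilon<1/2$ there are positive constants $c,C,N_0$, depending only on $\epsilon$, such that for all $0<\eta\le1$ and $\eta N\ge N_0$,
$$c\,\frac{N^2}{1+\delta N}\le\mu^*_{\min}\le\mu_{\min}\le C\,\frac{N^2}{1+\delta N}.\tag{6}$$
Moreover, if the signal contains at most $K$ photons and $\eta K\ge1$, then
$$d(\rho)\le\frac{216\,K^2}{\mu(1+\delta K)}.\tag{7}$$

The quadratic law of Refs. [3,4] therefore holds only while the mean number of lost signal photons, $\delta N$, is of order one or less. Beyond that point the cost is linear. This confirms the role of inefficiency proposed in Ref. [5].

At fixed $\eta<1$, Theorem 3 confines $\mu_{\min}/N$ and $\mu^*_{\min}/N$ to a compact subset of $(0,\infty)$. Applying Theorem 2 along subsequences gives, for $\epsilon<1/2$,
$$\boxed{\ \lim_{N\to\infty}\frac{\mu_{\min}}{N}=\frac1{(1-\eta)\,T^{-1}(\epsilon)}=\frac{1+O(\epsilon)}{\sqrt{2\pi e}\,(1-\eta)\,\epsilon}\ }\tag{8}$$
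For small $\epsilon$ it also gives $\limsup\mu_{\min}/\mu^*_{\min}\le T_*^{-1}(\epsilon)/T^{-1}(\epsilon)$. Since $T$ and $T_*$ have the same slope at zero, the best possible receiver saves at most a fraction $O(\epsilon)$ of the LO photons.

The signals that attain these worst cases are displaced squeezed states. Signals without a preferred phase are far less demanding.

**Theorem 4.** Fix $0<\eta<1$. There are constants $c_\eta,C_\eta>0$ such that, for all $\mu\ge1$,
$$c_\eta\,\mu^{-1/4}\le\sup_\rho d(\rho)\le C_\eta\,\mu^{-1/4}.\tag{9}$$
The supremum runs over all states of the signal alone that are diagonal in photon number, with no energy constraint.

An LO of order $\epsilon^{-4}$ photons thus reproduces the quadrature distribution of every such signal, even one much brighter than the LO. The heralded states of Ref. [5] belong to this class. Within our model, the growth of the required LO seen there must level off at large $N$.

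*State engineering.* Because Eq. (1) includes the system $R$, Theorems 1–3 also govern remote state preparation. Suppose a protocol heralds a state of $R$ when $y$ falls in some set, and succeeds with probability $p$ under $H$. Replacing $H$ by $W$ changes the unnormalized heralded state from $\sigma$ to $\sigma'$, and the probability from $p$ to $p'$.

The rejected outcomes contribute at least $|p-p'|$ to the integral in Eq. (1). Hence $\|\sigma-\sigma'\|_1+|p-p'|\le2\varepsilon$, and
$$\tfrac12\|\sigma/p-\sigma'/p'\|_1\le\varepsilon/p .\tag{10}$$
At fixed loss, accuracy and success probability, any homodyne-heralded state can therefore be prepared with an LO that is linear in the energy of the measured mode.

*Conclusions.* We determined the LO strength at which photon counting becomes a quadrature measurement. It is quadratic in the signal energy for nearly lossless counters, linear with an exactly known coefficient at fixed loss, and bounded for phase-insensitive signals at fixed loss.

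The correction terms in Eq. (4) are not optimized. At the parameters of Ref. [5] they exceed one, so our results concern the scaling and do not fit those data. The sharp dependence on $\epsilon$ when $\delta N\lesssim1$ remains open, as does the benefit of a nonclassical LO.

# Supplemental material

We write $\|\cdot\|$ for the total variation norm of a measure, using the trace norm for operator values. Thus $d=\frac12\|W_\rho-H_\rho\|$. Let $\phi_v$ be the centered Gaussian density of variance $v$, and let $\phi=\phi_1$. We use
$$\phi(1)=(2\pi e)^{-1/2}<0.242,\qquad\|\phi_v''\|=4\phi(1)/v,\qquad\|\phi_v^{(l)}\|\le\sqrt{l!}\,v^{-l/2}.$$
The last bound is the Cauchy–Schwarz inequality for Hermite polynomials.

Differentiating $T(r)=\max_x[\Pr(|Z|\le x)-\Pr(|Z|\le x/\sqrt{1+r})]$ gives
$$T'(r)=\frac{w\,\phi(w)}{1+r}.$$
Here $w\le1$ decreases with $r$, and $w\phi(w)$ increases on $[0,1]$. So $T$ is strictly increasing and concave, with $T'\le T'(0)=\phi(1)$.

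## Theory I: Upper bound for arbitrary signals

Here we prove Theorem 1. We construct a measurement $G$ that is $H$ with extra noise, and then deform $G$ into $W$ through physical measurements. This is an optical version of Lindeberg's replacement method [11].

It suffices to treat states with a finite photon-number cutoff. Normalized truncations converge in trace norm and do not increase the mean photon number.

For a coherent signal $|\gamma\rangle$, the two counts are independent Poisson variables with means $\eta|\alpha\pm\gamma|^2/2$. The logarithms of the characteristic functions of $\Delta n$ and of the outcome of $H$ are therefore
$$\begin{aligned}\ell_W(t)&=-\eta(\mu+|\gamma|^2)(1-\cos t)+i\eta\alpha(\gamma+\bar\gamma)\sin t,\\ \ell_H(t)&=-\eta\mu t^2/2+i\eta\alpha(\gamma+\bar\gamma)t.\end{aligned}\tag{S1}$$
A measurement is determined by its statistics on coherent states.

**The intermediate measurement.** Fix $0<\theta\le1/2$ and put $\kappa=\theta\delta$. Tap off a fraction $\kappa$ of the signal and count it ideally, with result $J$. Measure the quadrature of the remainder ideally, with result $x$. Set
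$$Y=\frac{\eta\alpha\,x}{\sqrt{1-\kappa}}+\sqrt{V'}Z,\qquad V'=\eta\mu\,\frac{\delta-\kappa}{1-\kappa}\ge(1-\theta)V .$$
On coherent states $Y$ has exponent $\ell_H$, so $Y$ realizes $H$.

Let $G$ output $Y+\sqrt{\eta J/\kappa}\,Z'$, where $Z'$ is another independent standard normal variable. Its exponent is
$$\ell_G=\ell_H+\kappa|\gamma|^2\big(e^{-\eta t^2/2\kappa}-1\big).\tag{S2}$$
Given $(J,x)$, the outputs of $G$ and $H$ are Gaussians with the same mean, and the state of $R$ is the same. Concavity of $T$ and $\mathbb EJ\le\kappa N$ give
$$\tfrac12\|G_\rho-H_\rho\|\le\mathbb E\,T\!\left(\frac{\eta J}{\kappa V'}\right)\le T\!\left(\frac r{1-\theta}\right)\le T(r)+0.484\,\theta r.\tag{S3}$$

**The interpolation.** For $0\le u\le1$, split the signal into fractions $u$ and $1-u$. Apply WFHD with LO intensity $u\mu$ to the first part, and $G$ with LO intensity $(1-u)\mu$ to the second. Add the two results and one copy of $\tau$. Denote the output on an operator $\sigma$ by $F_u[\sigma]$.

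Both exponents are homogeneous of degree two in $(\alpha,\gamma)$. Before $\tau$ is added, this measurement therefore has exponent $u\ell_W+(1-u)\ell_G$.

**Lemma.** For Hermitian trace-class $\sigma$ and $1\le l\le4$,
$$\|\partial_y^lF_u[\sigma]\|\le c_l\|\sigma\|_1,\qquad c_l=\sqrt{l!}\,(4/V)^{l/2}.\tag{S4}$$

*Proof.* By splitting $\sigma$ into positive and negative parts, we may assume it is a state. Realize each inefficient counter as an ideal counter followed by binomial thinning. Then $F_u$ is a quantum measurement followed by classical noise. It suffices to bound the average norm of the $l$th derivative of the conditional noise density. Convolution with further noise cannot increase that norm.

For $u\le1/2$, the noise includes a Gaussian of variance $(1-u)V'\ge V/4$, which proves the claim.

For $u\ge1/2$ we use the thinning. With $\nabla$ the unit difference, we have the bound (cf. Ref. [12])
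$$\|\nabla^l\mathrm{Bin}(L,\eta)\|\le\left[\tbinom{L+l}{l}(\eta\delta)^l\right]^{-1/2}.\tag{S5}$$
To see this, take $L+l$ independent Bernoulli$(\eta)$ variables $B_i$ with sum $S$. For each $l$-element index set $A$, put $\Pi_A=\prod_{i\in A}(B_i-\eta)/(\eta\delta)$. For bounded $f$, $\mathbb E[f(S)\Pi_A]$ equals the mean of the $l$th forward difference of $f$ under $\mathrm{Bin}(L,\eta)$. The $\Pi_A$ are orthogonal, with second moment $(\eta\delta)^{-l}$. Averaging over $A$ and applying Cauchy–Schwarz gives Eq. (S5).

Let $M$ be the sum of the two ideal WFHD counts, and let $L\ge M/2$ be the larger one. By number conservation, $M$ is a Poisson$(u\mu)$ variable plus a nonnegative signal contribution. Hence
$$\mathbb E\binom{L+l}{l}^{-1}\le l!\,2^l\,\mathbb E\frac1{(M+1)\cdots(M+l)}\le l!\left(\frac2{u\mu}\right)^l .$$
Jensen's inequality then gives
$$\mathbb E\|\nabla^l\mathrm{Bin}(L,\eta)\|\le\sqrt{l!}\,\big(2/(uV)\big)^{l/2}\le c_l.\tag{S6}$$
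Finally, each of the four uniform variables in $\tau$ converts one derivative into a unit difference. ∎

**Comparing the endpoints.** Let $\Phi_u(t)$ be the characteristic operator of the interpolating measurement before $\tau$ is added, so that $\langle\gamma|\Phi_u|\gamma\rangle=e^{u\ell_W+(1-u)\ell_G}$. Comparing coherent-state expectations gives the following identity between Fock matrix elements:
$$\partial_u\Phi_u=A_0\Phi_u+A_1(a^\dagger\Phi_u+\Phi_ua)+A_2\,a^\dagger\Phi_ua,$$
where
$$\begin{aligned}A_0&=\eta\mu(\cos t-1+t^2/2),\qquad A_1=i\eta\alpha(\sin t-t),\\A_2&=\eta(\cos t-1+t^2/2)-\kappa\big(e^{-\eta t^2/2\kappa}-1+\eta t^2/2\kappa\big).\end{aligned}$$
With hats denoting Fourier transforms in $y$, this reads
$$\partial_u\hat F_u[\rho]=A_0\hat F_u[\rho]+A_1\hat F_u[a\rho+\rho a^\dagger]+A_2\hat F_u[a\rho a^\dagger].\tag{S7}$$
The three arguments are Hermitian, with trace norms at most $1$, $2\sqrt N$ and $N$.

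Taylor's formula gives
$$\begin{aligned}\cos t-1+\tfrac{t^2}2&=t^4\int_0^1\tfrac{(1-s)^3}6\cos(st)\,ds,\\ t-\sin t&=t^3\int_0^1\tfrac{(1-s)^2}2\cos(st)\,ds,\\ e^{-vt^2/2}-1+\tfrac{vt^2}2&=t^4\int_0^1\tfrac{v^2(1-s)}4e^{-svt^2/2}\,ds.\end{aligned}$$
The integrals are Fourier transforms of positive measures of mass $1/24$, $1/6$ and $v^2/8$. Each multiplier in Eq. (S7) is thus a third or fourth derivative followed by convolution with a finite measure.

Integrating over $u$ and applying the Lemma gives
$$\begin{aligned}\tfrac12\|F_1[\rho]-F_0[\rho]\|&\le\frac12\left[\frac{\eta\mu}{24}c_4+\frac{\eta\alpha\sqrt N}3c_3+N\Big(\frac\eta{24}+\frac{\eta^2}{8\kappa}\Big)c_4\right]\\&\le1.64\,z+3.27\sqrt{rz}+4.9\,rz/\theta .\end{aligned}\tag{S8}$$
We used $z=1/(\delta V)$, $r=\eta N/V$ and $\eta+\kappa/3\le1$.

Now $F_1=W$, while $F_0$ is $G$ with $\tau$ added. Since $\tau$ is centered with variance $1/3$, adding it to $H$ costs a distance at most $\frac1{12}\|\phi_V''\|\le0.09z$. Together with Eqs. (S3) and (S8),
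$$\varepsilon\le T(r)+0.484\,\theta r+1.73\,z+3.27\sqrt{rz}+4.9\,rz/\theta .$$
For $z\le1/2$, the choice $\theta=\sqrt{z/2}$ proves Eq. (4). For $z>1/2$, Eq. (4) is trivial. ∎

Treating the same two cases, and using $4\sqrt{rz}\le2r+2z$, gives the simpler bound
$$\varepsilon\le8r+4z.\tag{S9}$$

**Raw counts.** Rounding the outcome of $W$ gives $\Delta n+\tau'$, where $\tau'$ is a symmetric integer variable with $|\tau'|\le2|\tau|$. Adding $\tau'$ changes a lattice measure in norm by at most $\frac12\mathbb E\tau'^2\le\frac23$ times the norm of its second difference. By Eq. (S6) with $u=1$ and $l=2$, the resulting distance is at most $\frac13\cdot2\sqrt2/V<1/V$.

## Theory II: Limiting error and optimality

Here we prove Theorem 2. Since $z\to0$, Theorem 1 gives $\limsup\varepsilon\le T(r)$. In this section outcomes are measured in units of $\sqrt{\eta\mu}$. We write $\zeta=r\delta=\lim N/\mu$.

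Fix $0<s<1$. Let $\rho_{x_0}$ be the pure Gaussian signal with $\operatorname{Var}X=s$ and $\operatorname{Var}P=1/s$ whose quadrature means after attenuation are $(x_0,p_0)$, where
$$p_0=2\sqrt{\eta(N-\sqrt N)} .$$
For each fixed $x_0$, this state meets the energy constraint once $N$ is large. Under $H$ its outcome is Gaussian, with mean $x_0$ and variance $\delta+\eta s$.

**The count difference.** Take $x_0=0$ and $\theta=1/2$. By Eq. (S8), and because the rescaled $\tau$ vanishes, $W$ and $G$ have the same weak limit.

The tap count $J$ has mean $\kappa N(1+o(1))$ and variance $O(N)$, so $J/(\kappa N)\to1$ in probability. The outcome of $G$ therefore converges to a centered Gaussian of variance $\delta+\eta s+\zeta$. Testing on the optimal interval gives
$$\liminf\varepsilon\ge T\big(\zeta/(\delta+\eta s)\big).$$
Letting $s\to0$ proves $\varepsilon\to T(r)$.

**Arbitrary receivers.** Consider any sequence of number-conserving receivers. We use the standard observation that a symmetry operation can be moved from the signal to the reference [4,10,13].

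Let $\psi_x$ be the pure squeezed state centered at $(x,p_0)$ with $\operatorname{Var}P=\delta+\eta/s$. The attenuated $\rho_{x_0}$ is a Gaussian mixture of the $\psi_x$, in which $x$ has mean $x_0$ and variance
$$v=\delta+\eta s-(\delta+\eta/s)^{-1}>0.$$
Draw $x_0$ from a centered Gaussian, so that $x$ has a fixed total variance $\Lambda>v$. Put $\lambda=1-v/\Lambda$. Given $x$, the variable $x_0$ has mean $\lambda x$ and variance $\lambda v$, and is independent of the receiver's outcome $y$.

A common phase rotation by $x/p_0$ leaves the receiver's statistics unchanged. For fixed $x$, it maps $\psi_x$ to $\psi_0$ up to a vanishing trace-norm error. It maps the LO amplitude $\sqrt{\eta\mu}$ to $\sqrt{\eta\mu}+ix/(2\sqrt\zeta)+o(1)$.

Up to $o(1)$ in total variation, $y$ is therefore the result of an $x$-independent measurement on
$$|x\rangle\!\rangle=e^{ixq}|0\rangle,\qquad q=\frac{b+b^\dagger}{2\sqrt\zeta},$$
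where $b$ is the LO mode. In the $q$ representation, the vacuum wave function is $\chi(q)\propto e^{-\zeta q^2}$.

The operator $O_k=\mathbb E\big[e^{-ikx}|x\rangle\!\rangle\langle\!\langle x|\big]$ has kernel $\chi(q)\chi(q')e^{-\Lambda(q-q'-k)^2/2}$. Apply on the left the unitary shift $q\to q+k'$, with $k'=k\Lambda/(\Lambda+\zeta)$. Completing the square turns the kernel into
$$e^{-\frac{k^2}2\frac{\zeta\Lambda}{\zeta+\Lambda}}\ \chi(q+k'/2)\,\chi(q'+k'/2)\,e^{-\Lambda(q-q')^2/2}.$$
Apart from the prefactor, this is a positive kernel of unit trace. Hence
$$\|O_k\|_1=\exp\left(-\frac{k^2}2\,\frac{\zeta\Lambda}{\zeta+\Lambda}\right).\tag{S10}$$

Put $\xi=(y-\lambda x)/\sqrt{\lambda v}$. The characteristic operator of any measurement has norm at most one, so Eq. (S10) gives, for each $k$,
$$|\mathbb Ee^{ik\xi}|\le e^{-k^2r'/2}+o(1),\qquad r'=\frac\lambda v\,\frac{\zeta\Lambda}{\zeta+\Lambda}.$$
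Integrating against $\phi(k)$ yields
$$\mathbb Ee^{-\xi^2/2}\le(1+r')^{-1/2}+o(1).\tag{S11}$$

Now test the event $|y-x_0|\le\sqrt{\lambda v}$. Its probability is $\mathbb Ef(\xi)$, where $f(\xi)=\Pr(|\xi+Z|\le1)$. The function $f$ is even, and for $\xi\ge0$,
$$-f'(\xi)=2\phi(1)e^{-\xi^2/2}\sinh\xi\ge2\phi(1)\,\xi e^{-\xi^2/2}.$$
Thus $f(\xi)\le f(0)-2\phi(1)(1-e^{-\xi^2/2})$. By Eq. (S11), the receiver passes the test with probability at most $f(0)-T_*(r')+o(1)$.

The measurement $H$ passes with probability $\Pr\big(|Z|\le\sqrt{\lambda v/(\delta+\eta s)}\big)$. The prior weight of signals violating the energy constraint tends to zero. The difference of the two passing probabilities is therefore at most the receiver's worst-case error plus $o(1)$.

Let $N\to\infty$, then $\Lambda\to\infty$, then $s\to0$. The passing probability of $H$ tends to $f(0)$, and $r'\to r$. Hence $\liminf\varepsilon^*\ge T_*(r)$. ∎

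## Theory III: Crossover between linear and quadratic scaling

Here we prove Theorem 3.

**Signals with at most $K$ photons.** First suppose $\delta\ge1/(2K)$. Since $\eta K\ge1$ and one of $\eta,\delta$ is at least $1/2$, we have $\eta\delta K\ge1/4$. With $N=K$ this means $z\le4r$, so Eq. (S9) gives $d\le24K/(\delta\mu)$. Equation (7) follows from $1+\delta K\le3\delta K$.

Now suppose $\delta<1/(2K)$. We reduce to a lossier detector by the inverse Bernoulli transformation [14]. The loss channel of transmission $g$ is
$$\mathcal L_g(\rho)=\sum_k\frac{(1-g)^k}{k!}\,g^{a^\dagger a/2}a^k\rho\,a^{\dagger k}g^{a^\dagger a/2}.$$
It preserves the cutoff, and its matrix elements are polynomials in $\sqrt g$. The rule $\mathcal L_h\mathcal L_g=\mathcal L_{hg}$ therefore extends to $g>1$. Set
$$\eta'=1-\frac1{2K},\qquad g=\frac\eta{\eta'},\qquad\mu'=g\mu\ge\mu .$$
Both $W$ and $H$ depend only on $\mathcal L_\eta(\rho)$ and $\eta\mu$. Their outputs on $\rho$ with parameters $(\eta,\mu)$ thus equal their outputs on $\mathcal L_g(\rho)$ with parameters $(\eta',\mu')$.

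Separating even and odd $k$ gives $\mathcal L_g(\rho)=p_+\rho_+-p_-\rho_-$. Here $p_\pm\ge0$, the $\rho_\pm$ are states with at most $K$ photons, and
$$p_++p_-=\big\langle(2g-1)^{a^\dagger a}\big\rangle\le\left(\frac{2K+1}{2K-1}\right)^K\le3.$$
For the primed parameters, $r\le2K^2/\mu$ and $z\le8K^2/\mu$. Applying Eq. (S9) to $\rho_\pm$ gives $d(\rho)\le144K^2/\mu$. Since $1+\delta K\le3/2$, Eq. (7) follows.

**Upper bound at fixed mean photon number.** A state with mean photon number at most $N$ lies within trace distance $\sqrt{N/K}$ of its normalized truncation at $K$. Hence
$$\varepsilon\le2\sqrt{N/K}+\frac{216K^2}{\mu(1+\delta K)}.$$
Choosing $K=\lceil16N/\epsilon^2\rceil$ proves the upper bound in Eq. (6).

**Lower bound.** Fix $B\ge1$ and assume $\eta N\ge B^2$. Take a pure squeezed state with $\operatorname{Var}X=s=B^2/N$, centered at $(0,\sqrt{2N})$. Its mean photon number is $N/2+(s+1/s-2)/4\le N$. Rotate it by $\pm\vartheta$, where
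$$\eta N\sin^2\vartheta=B^2v_0,\qquad v_0=\delta+\eta s\le1 .$$

After attenuation, the two quadrature distributions have opposite means of magnitude $B\sqrt{2v_0}$. Their common variance is at most $v_0+\eta\sin^2\vartheta/s=2v_0$. Their total variation distance is therefore at least $\Pr(|Z|\le B)$.

For a number-conserving receiver, the two rotations can be moved onto the LO. The receiver's two output distributions are then no farther apart than the coherent states $|\sqrt{\eta\mu}\,e^{\pm i\vartheta}\rangle$. The trace distance of those states is at most $2\sqrt{\eta\mu}\,|\sin\vartheta|$.

The triangle inequality and $v_0\le B^2(1+\delta N)/N$ give
$$\varepsilon^*\ge\tfrac12\Pr(|Z|\le B)-B^2\,\frac{\sqrt{\mu(1+\delta N)}}N .\tag{S12}$$
Choosing $B$ with $\Pr(|Z|\le B)>2\epsilon$, and $N_0=B^2$, completes the proof. ∎

## Theory IV: Phase-insensitive signals

Here we prove Theorem 4. By convexity it suffices to treat a number state $|j\rangle$. The constants $c,C,t_0$, and those implied by $O(\cdot)$, depend only on $\eta$. Put
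$$\Sigma=j+\mu,\qquad\omega=\sqrt{4j+2},\qquad\chi_j(k)=\langle j|e^{ikX}|j\rangle=e^{-k^2/2}L_j(k^2),$$
where $L_j$ is the Laguerre polynomial. Then $|\chi_j|\le1$ and $|\chi_j'|\le\sqrt{2j+1}$.

Let $Q$ be the outcome density of $H$ convolved with a centered Gaussian of variance $\eta j$, so that
$$\hat Q(t)=e^{-(V+\eta j)t^2/2}\chi_j(\eta\alpha t).$$
We show that both $W$ and $H$ are within $C\mu^{-1/4}$ of $Q$.

**From $W$ to $Q$.** Put $\beta_t=1-\eta(1-\cos t)$. By Eq. (S1), the characteristic operator of $\Delta n$ is
$$e^{i\eta\alpha a^\dagger\sin t}\,\beta_t^{\,a^\dagger a}\,e^{i\eta\alpha a\sin t}.$$
For $|t|\le t_0$ with $t_0$ small, its expectation in $|j\rangle$ is
$$\begin{aligned}\mathbb Ee^{it\Delta n}&=e^{-\eta\mu(1-\cos t)}\,\beta_t^{\,j}\,L_j\big(\eta^2\mu\sin^2t/\beta_t\big)\\&=e^{-(V+\eta j)t^2/2+O(\Sigma t^4)}\ \chi_j\big(\eta\alpha t\,[1+O(t^2)]\big).\end{aligned}\tag{S13}$$
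The characteristic function of $\tau$ is $4(1-\cos t)^2/t^4=1+O(t^2)$. Also $V+\eta j\ge\eta\delta\Sigma$. Hence, for $|t|\le t_0$,
$$|\hat W-\hat Q|\le Ce^{-c\Sigma t^2}\big(t^2+\Sigma t^4+\sqrt{\mu\Sigma}\,|t|^3\big).$$

For $|t|>t_0$ we use the thinning of the $M$ incident photons, where $M-j$ is Poisson$(\mu)$:
$$|\mathbb Ee^{it\Delta n}|\le\mathbb E|\delta+\eta e^{it}|^M\le\mathbb Ee^{-\eta\delta(1-\cos t)M}\le e^{-c\Sigma(1-\cos t)}.$$
Multiplying by the characteristic function of $\tau$ gives $|\hat W|\le C\Sigma^{-2}t^{-4}$. The function $\hat Q$ obeys the same bound. Plancherel's theorem now gives
$$\|W-Q\|_2\le C\sqrt\mu\,\Sigma^{-5/4}.$$

For $m=\lceil\mu\rceil$, the vector $X^m|j\rangle$ has norm at most $(2\sqrt{j+m})^m$. Markov's inequality gives $\Pr(|X|\ge4\sqrt{j+m})\le4^{-m}$. The Gaussian noise in $Q$ has variance at most $\Sigma$, so its modulus exceeds $\sqrt{\mu\Sigma}$ with probability at most $1/\mu$.

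Thus $Q$ has mass at most $2/\mu$ outside an interval of length $C\sqrt{\mu\Sigma}$. Applying Cauchy–Schwarz on that interval,
$$\tfrac12\|W-Q\|=\int(Q-W)_+\le C\,\frac{\mu^{3/4}}\Sigma+\frac2\mu\le C\mu^{-1/4}.\tag{S14}$$

**From $Q$ to $H$.** Let $h$ be the density of $X+\sqrt{\delta/\eta}\,Z$. We claim that
$$\|h(\cdot-s)-h\|\le C\sqrt{|s|/\omega}\qquad\text{for all real }s.\tag{S15}$$

We first derive a Bessel approximation of Hilb type [15]. Laguerre's equation reads $\chi_j''+\chi_j'/k+(\omega^2-k^2)\chi_j=0$. The difference $D(k)=\chi_j(k)-J_0(\omega k)$, with $J_0$ the Bessel function, therefore obeys
$$D''+D'/k+\omega^2D=k^2\chi_j .$$
The quantity $E=D'^2+\omega^2D^2$ satisfies $E(0)=0$ and $E'\le2k^2\sqrt E$ for $k>0$. Hence
$$|D|\le\frac{|k|^3}{3\omega},\qquad|D'|\le\frac{|k|^3}3.\tag{S16}$$

The function $J_0(\omega k)$ is the Fourier transform of the arcsine density $A(x)=1/(\pi\sqrt{\omega^2-x^2})$ on $(-\omega,\omega)$. So
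$$h=A*\phi_{\delta/\eta}+h_1,\qquad\hat h_1(k)=e^{-\delta k^2/2\eta}D(k).$$
Apply Carlson's inequality $\|f\|_1^2\le C\|\hat f\|_2\|\hat f'\|_2$ to $h_1$ and to $h_1'$. By Eq. (S16), both have $L^1$ norm at most $C\omega^{-1/2}$. A shift by $s$ therefore changes $h_1$ by at most $C\omega^{-1/2}\min(1,|s|)\le C\sqrt{|s|/\omega}$.

The same bound holds for $A$. Its mass within $3|s|$ of the endpoints is $O(\sqrt{|s|/\omega})$, and so is $|s|\int|A'|$ over the points farther than $|s|$ from them. This proves Eq. (S15).

In the units of $h$, passing from $H$ to $Q$ is a random shift by $s=\sqrt{j/(\eta\mu)}\,Z$. Since $\sqrt j\le\omega$, Eq. (S15) gives $\|Q-H\|\le C\mu^{-1/4}$. With Eq. (S14), this is the upper bound in Eq. (9).

**Sharpness.** Fix $\mu$, divide the outcomes by $\eta\alpha\omega$, and let $j\to\infty$. By Eqs. (S13) and (S16), the characteristic functions of $H$ and $W$ tend to
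$$J_0(k)\qquad\text{and}\qquad J_0(k)\,e^{-k^2/(8\eta\mu)},$$
respectively. The first limit is the arcsine law on $[-1,1]$. The second is its convolution with a Gaussian of variance $1/(4\eta\mu)$.

The arcsine law has mass at least $c\mu^{-1/4}$ within $\mu^{-1/2}$ of its endpoints, and the Gaussian moves a fixed fraction of that mass outside $[-1,1]$. Testing on this interval gives $\liminf_{j\to\infty}d(|j\rangle\langle j|)\ge c_\eta\mu^{-1/4}$. ∎
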